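\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}{Proposition}[section]
\newtheorem{Lem}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{Rmq}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\cN}{\mathcal N}
\newcommand{\cL}{\mathcal L}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\ddj}{\dot\Delta_j}
\DeclareMathOperator{\dive}{div}

\title[Partially dissipative systems with bounded data]{Global existence for partially dissipative hyperbolic systems with bounded data, and relaxation limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study partially dissipative symmetric hyperbolic systems with a diffusive relaxation limit. Crin-Barat and Danchin constructed global solutions for affine coefficients and small data with low frequencies in $\dot B^{d/p}_{p,1}$, for a range of $p$ contained in $[2,4]$. We replace this space by $L^\infty$, in every dimension and for arbitrary smooth coefficients, and we obtain critical $L^p$ bounds for all $1\le p<\infty$. If only one component is undamped, the amplitude of the data may be arbitrarily large: it suffices that their gradient be small at the relaxation scale, in a uniformly local critical norm. This covers the damped Euler system with any increasing pressure law. Its density then converges to the solution of the porous media equation, uniformly in space and time and at the optimal rate. Explicit blow-up examples show that, with two undamped components, neither the restriction on the amplitude nor the structure assumption can be removed.
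\end{abstract}

\maketitle

\section*{Introduction}

This paper deals with the Cauchy problem in $\R^d$, $d\geq1$, for the system
\begin{equation}\label{S}
\p_tV+\sum_{k=1}^dA^k(V)\p_kV+\frac{LV}{\e}=0.
\end{equation}
The unknown $V$ takes values in $\R^n$, the $A^k$ are smooth maps from $\R^n$ to the symmetric matrices, and $\e>0$ is a relaxation time. The matrix $L$ damps only some of the components. The model example is the compressible Euler system with friction,
\begin{equation}\label{Euler}
\p_t\rho+\dive(\rho v)=0,\qquad \p_t(\rho v)+\dive(\rho v\otimes v)+\nabla P(\rho)+\frac{\rho v}\e=0,
\end{equation}
where $P$ is smooth and $P'>0$ on $(0,\infty)$. In the slow time $\tau=\e t$, the density is expected to approach a solution of the porous media equation
\begin{equation}\label{PME}
\p_\tau\cN=\Delta P(\cN).
\end{equation}

The global theory of \eqref{S} rests on the condition (SK) of Shizuta and Kawashima \cite{SK}. Under it, small perturbations of a constant equilibrium are global in $H^s$ for $s>d/2+1$ (Yong \cite{Yong}, Beauchard and Zuazua \cite{BZ}) and in $B^{d/2+1}_{2,1}$ (Xu and Kawashima \cite{XK}). Crin-Barat and Danchin \cite{CBD} allowed the low frequencies to be small only in $\dot B^{d/p}_{p,1}$, with $2\le p\le4$, and $p\le 2d/(d-2)$ if $d\ge5$. They assumed that the $A^k$ are affine and satisfy a structure condition. Their bounds are uniform in $\e$ and give a rate $O(\e)$ for the convergence of \eqref{Euler} to \eqref{PME}.

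For the Euler system, this theorem was extended to general pressure laws by Xu and Zhang \cite{XZ}, to $2\le p<\infty$ by Crin-Barat and Song \cite{CBS}, and to $1\le p<2$ by Zhang, Sui and Li \cite{ZSL}. Further results in the $L^2$ framework, on general systems or on convergence rates, are in \cite{Dan,CBPS,CBSZ}. In all these works the data are small and tend to a constant at infinity.

Large smooth data with small $\e$ were treated by Peng \cite{Peng} for the isothermal Euler system, whose limit is the linear heat equation. For the isothermal Euler--Poisson system, see Peng, Shou and Xu \cite{PSX} and Choi and Jung \cite{CJ}. Data with different limits at infinity have been studied in connection with diffusion waves \cite{HL,Zhao}.

Equation \eqref{PME} needs neither decay nor smallness: it has a global solution for every datum that is bounded and bounded away from zero. Our aim is a theory of \eqref{S} with the same scope. We only ask that the data vary slowly at the scale $\e$. Some restriction on the data is unavoidable, since smooth solutions of \eqref{Euler} can break down \cite{STW}. We prove the following.
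\begin{itemize}
\item For general systems, the solution is global if the undamped components have small oscillation. Nothing is assumed at infinity, and the damped components may be large.
\item With one undamped component, as in \eqref{Euler}, the oscillation may be arbitrary. With two, this is false.
\item Critical $L^p$ regularity propagates for all $1\le p<\infty$, with no smallness of the corresponding norm.
\item The relaxation limit holds at rate $\e$ in $L^\infty(\R_+\times\R^d)$, for general systems with small oscillation and for \eqref{Euler} with large data.
\end{itemize}

Section \ref{s:res} contains the statements and Section \ref{s:out} an outline of the method. Global existence is proved in Section \ref{s:gl}, the $L^p$ bounds in Section \ref{s:Lp}, and the relaxation limit in Section \ref{s:rel}. The Appendix gathers the harmonic analysis and the facts on the limit system.

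\section{Hypotheses and results}\label{s:res}

We write $V=(u,z)\in\R^{n_1}\times\R^{n_2}$ and assume that
$$LV=(0,L_2z),\qquad (L_2z\,|\,z)\ge\kappa|z|^2\quad\text{for some }\kappa>0.$$
Splitting the $A^k$ into blocks, \eqref{S} reads
\begin{equation}\label{blocks}
\begin{aligned}
&\p_tu+\sum_k\bigl(A^k_{1,1}(V)\p_ku+A^k_{1,2}(V)\p_kz\bigr)=0,\\
&\p_tz+\frac{L_2z}\e=-H,\qquad H\triangleq\sum_k\bigl(A^k_{2,1}(V)\p_ku+A^k_{2,2}(V)\p_kz\bigr).
\end{aligned}
\end{equation}
Our standing hypotheses are that, for all $u$ in an open set $\cO\subset\R^{n_1}$,
\begin{itemize}
\item[(H1)] $A^k_{1,1}(u,0)=0$ for $k=1,\dots,d$;
\item[(H2)] $\sum_k\xi_kA^k_{2,1}(u,0)$ is injective for all $\xi\in\R^d\setminus\{0\}$.
\end{itemize}
Given (H1), hypothesis (H2) says that no eigenvector of $\sum_k\xi_kA^k(u,0)$ lies in $\ker L$, which is (SK). The assumptions of \cite{CBD} at a state $(\bar u,0)$ imply (H1) and (H2) near $\bar u$.

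Set $B(u)\nabla f\triangleq\sum_kA^k_{2,1}(u,0)\p_kf$. The formal limit of \eqref{blocks} in the slow time is
$$\p_\tau U+\sum_k\Bigl(\bigl(D_zA^k_{1,1}(U,0)\zeta\bigr)\p_kU+A^k_{1,2}(U,0)\p_k\zeta\Bigr)=0,\qquad \zeta=-L_2^{-1}B(U)\nabla U.$$
Summing over repeated indices, this takes the form
\begin{equation}\label{P}
\p_\tau U=\p_k\bigl(a^{kl}(U)\p_lU\bigr)+Q(U)(\nabla U,\nabla U),\qquad a^{kl}(U)\triangleq (A^k_{1,2}L_2^{-1}A^l_{2,1})(U,0),
\end{equation}
where $Q(U)$ is symmetric bilinear and smooth in $U$. By (H2) and the symmetry of $A^k$, the matrix $a^{kl}(U)\xi_k\xi_l$ has positive definite symmetric part for $\xi\neq0$ and $U\in\cO$. By a \emph{solution} of \eqref{P} we mean a continuous function with values in a compact subset of $\cO$, with bounded spatial gradient, which is smooth and satisfies \eqref{P} for positive times.

We use the homogeneous Littlewood--Paley operators $\dot S_j$ and $\ddj=\dot S_{j+1}-\dot S_j$ of \cite[Chap.~2]{BCD}, and write
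$$f_j\triangleq\ddj f,\qquad f^\ell\triangleq\dot S_0f,\qquad f^h\triangleq f-f^\ell,\qquad \|f\|_\infty\triangleq\|f\|_{L^\infty(\R^d)}.$$
For $1\le p\le\infty$, let $X_p$ be the amalgam space with norm
$$\|f\|_{X_p}\triangleq\bigl\|\,y\mapsto\|f\|_{L^2(B(y,1))}\bigr\|_{L^p(\R^d)}.$$
These spaces increase with $p$, we have $X_2=L^2$, and $X_\infty$ is the uniformly local $L^2$ space. The quantity which has to be small is the \emph{slope} at scale $\e$:
$$[f]_\e\triangleq[f(\e\,\cdot)],\qquad [f]\triangleq\|\nabla f\|_\infty+\|f\|^h,\qquad \|f\|^h\triangleq\sum_{j\ge0}2^{j(\frac d2+1)}\|f_j\|_{X_\infty}.$$
Since $L^2\subset X_\infty$, we have
\begin{equation}\label{slope}
[f]_\e\lesssim\e\|\nabla f\|_\infty+\e\sum_{2^j\ge1/(4\e)}2^{j(\frac d2+1)}\|f_j\|_{L^2}.
\end{equation}
Since $L^\infty\subset X_\infty$, we also have $[f]_\e=O(\e)$ as $\e\to0$ for any fixed $f\in C^k_b$ with $k>d/2+1$.

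Below, uniqueness for \eqref{S} is meant among functions that are bounded and Lipschitz on every strip $[0,T]\times\R^d$. Given $\delta>0$, we set
$$\gamma(t)\triangleq(\delta^{-2}+t)^{-1/2}.$$

\begin{Thm}\label{T1}
Assume {\rm(H1)}, {\rm(H2)} and let $\bar u\in\cO$. There is $\eta_0>0$, and for every $M\ge1$ there are $\delta_0,C>0$, such that the following holds for all $\e>0$ and $0<\delta\le\delta_0$. If
$$\|u_0-\bar u\|_\infty\le\eta_0,\qquad\|z_0\|_\infty\le M,\qquad[V_0]_\e\le\delta,$$
then \eqref{S} has a unique global solution $V\in C^1_b(\R_+\times\R^d)$ with datum $V_0=(u_0,z_0)$. For all $t\ge0$,
\begin{equation}\label{decay}
[V(t)]_\e\le C\gamma(t/\e),\qquad\|z(t)\|_\infty\le e^{-\kappa t/\e}\|z_0\|_\infty+C\gamma(t/\e),
\end{equation}
and $\|u(t)-\bar u\|_\infty\le C(\|u_0-\bar u\|_\infty+\delta)$.
\end{Thm}

\begin{Rmq}
By \eqref{slope} and Bernstein's inequality, the smallness condition of \cite[Theorem 1.1]{CBD}, written for any $p\in[1,\infty]$, implies the one above. Theorem \ref{T1} also admits data that belong to none of those spaces, such as fronts joining two different states.
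\end{Rmq}

When $u$ is scalar, its oscillation is unrestricted.

\begin{Thm}\label{T2}
Assume {\rm(H1)}, {\rm(H2)} and $n_1=1$. Let $I\subset\cO$ be a compact interval and $M\ge1$. There are $\delta_0,C>0$ such that the following holds for all $\e>0$ and $0<\delta\le\delta_0$. If $u_0$ takes values in $I$, $\|z_0\|_\infty\le M$ and $[V_0]_\e\le\delta$, then \eqref{S} has a unique global solution $V\in C^1_b(\R_+\times\R^d)$. It satisfies \eqref{decay} and
$$\inf u_0-C\delta\le u\le\sup u_0+C\delta.$$
\end{Thm}

For \eqref{Euler}, put $u=\int_1^\rho\sqrt{P'(s)}\,ds/s$ and regard the sound speed $\sqrt{P'(\rho)}$ as a function $c(u)$. The system becomes
$$\p_tu+v\cdot\nabla u+c(u)\dive v=0,\qquad\p_tv+v\cdot\nabla v+c(u)\nabla u+v/\e=0.$$
We extend $c$ smoothly to $\R$ from a neighbourhood of the relevant compact interval. The system is then of the form \eqref{S} and satisfies (H1) and (H2), and \eqref{P} is \eqref{PME} written in the variable $u$. By \eqref{compo} below, the change of unknown alters the slope by at most a constant factor. Theorem \ref{T2} therefore gives:

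\begin{Thm}\label{T3}
Let $0<\rho_-<\rho_+$ and $M\ge1$. There are $\delta_0,C>0$, depending only on $d,P,\rho_\pm,M$, such that for all $\e>0$ and $0<\delta\le\delta_0$ the conditions
$$\rho_-\le\rho_0\le\rho_+,\qquad\|v_0\|_\infty\le M,\qquad[(\rho_0,v_0)]_\e\le\delta$$
imply that \eqref{Euler} has a unique global solution in $C^1_b(\R_+\times\R^d)$. Moreover
$$\rho_--C\delta\le\rho\le\rho_++C\delta,\qquad\|\nabla(\rho,v)(t)\|_\infty\le C\min\bigl(\delta/\e,(\e t)^{-1/2}\bigr).$$
In particular, every datum in $C^k_b$, $k>d/2+1$, with $\inf\rho_0>0$ gives a global solution when $\e$ is small enough.
\end{Thm}

The next result shows that the remaining hypotheses cannot be dropped in general.

\begin{Prop}\label{Pblow}
Let $d\ge1$, $n_1=2$ and $\e=1$.
\begin{enumerate}
\item There is a system satisfying {\rm(H1)} and {\rm(H2)} on $\R^2$ for which some smooth periodic data with $|u_0|\equiv2$ and $\|z_0\|_\infty+[V_0]$ arbitrarily small blow up in finite time.
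\item There is a system satisfying {\rm(H2)} on $\R^2$ and $A^k_{1,1}(0)=0$ for which some smooth periodic data with $\|V_0\|_\infty+[V_0]$ arbitrarily small blow up in finite time.
\end{enumerate}
\end{Prop}

We turn to the $L^p$ framework. For fixed $p$ and $\alpha,\beta>0$, set
$$\|f\|_{\alpha,\beta}\triangleq\sum_{j<0}2^{j\alpha}\|f_j\|_{X_p}+\sum_{j\ge0}2^{j\beta}\|f_j\|_{X_p},\qquad\|f\|_\alpha\triangleq\|f\|_{\alpha,\frac d2+1},\qquad|f|_\alpha\triangleq\|f\|_{\alpha,\frac d2}.$$
The first sum is denoted by $\|f\|^\ell_\alpha$. By Lemma \ref{Lw}, it is equivalent to the low frequency part of the $\dot B^\alpha_{p,1}$ norm.

\begin{Thm}\label{T4}
Assume {\rm(H1)}, {\rm(H2)} and $\e=1$. Let $\bar u\in\cO$, $1\le p<\infty$ and $\sigma=d/p$, and write $Z=V-(\bar u,0)$. There are $c_0,C>0$ such that, if $\|Z_0\|_\infty+[Z_0]\le c_0$ and $Z_0$ tends to $0$ at infinity, then the solution of Theorem \ref{T1} satisfies
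$$\sup_{t\ge0}\|Z\|_\sigma+\int_0^\infty\bigl(\|Z\|_{\sigma+2}+\|z\|_{\sigma+1}+|\p_tz|_\sigma\bigr)\,dt+\Bigl(\int_0^\infty\|z\|^2_\sigma\,dt\Bigr)^{1/2}\le C\|Z_0\|_\sigma.$$
\end{Thm}

\begin{Rmq}
Applied to $V(\e t,\e x)$, this is the uniform bound of \cite[Theorem 1.1]{CBD}, whose damped mode is $-L_2^{-1}\p_tz$, with $X_p$ in place of $L^2$ at high frequencies. The high frequency norm is thus weaker for $p>2$ and stronger for $p<2$, on both sides of the inequality. The right-hand side need not be small.
\end{Rmq}

Finally we state the relaxation limit, in the variables $(\tilde u,\tilde z)(\tau,x)\triangleq(u,z/\e)(\tau/\e,x)$.

\begin{Thm}\label{T5}
In the setting of Theorem \ref{T1} or Theorem \ref{T3}, system \eqref{P} has a unique global solution $U$ with datum $u_0$, and for all $\tau>0$,
\begin{gather}
\|\tilde u(\tau)-U(\tau)\|_\infty\le C\delta,\label{err}\\
\bigl\|\tilde z(\tau)-\e^{-1}e^{-\tau L_2/\e^2}z_0+L_2^{-1}B(\tilde u)\nabla\tilde u(\tau)\bigr\|_\infty\le C\delta\,\tau^{-1/2}.\label{Darcy}
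\end{gather}
In the general setting of Theorem \ref{T2}, the same holds with an extra factor $e^{C\delta^2\tau/\e^2}$ in \eqref{err}.
\end{Thm}

\begin{Rmq}
For fixed data in $C_b^k$ one may take $\delta=O(\e)$. For \eqref{Euler} this gives $\sup_{\tau,x}|\rho(\tau/\e,x)-\cN(\tau,x)|\le C\e$, for large, ill-prepared and non-decaying data. The rate in \eqref{err} is optimal. Indeed, for $\p_tu+\p_xz=0$, $\p_tz+\p_xu+z/\e=0$ with $V_0=(0,\sin x)$, we have $U=0$ and $u(\e,x)=-\e(1-e^{-1})\cos x+O(\e^3)$.
\end{Rmq}

\section{Outline of the proofs}\label{s:out}

The function $V(\e t,\e x)$ solves \eqref{S} with $\e=1$. We therefore take $\e=1$ until Section \ref{s:rel}.

\subsection{One Lyapunov functional for all frequencies}
On each dyadic block we use an energy corrected by a cross term, as in \cite{SK,BZ,CBD}. We localize it with a weight of width comparable to $\max(1,2^{-j})$, in the spirit of Kato's uniformly local spaces \cite{Kato}. By (H1), the energy flux always contains a damped component. For this reason the dissipation absorbs the error due to the weight, even at low frequencies. Taking the $L^p$ norm with respect to the centre of the weight then treats all $p$ at once.

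\subsection{Halving the slope}
If the slope is at most $\delta$, we show that $u$ stays within $O(\delta)$ of a solution of \eqref{P} for a time of order $\delta^{-2}$. During this time, parabolic smoothing divides the slope by two. We then start again, and the errors form a geometric series. Every restriction on the amplitude thus comes from \eqref{P}. There we use the maximum principle if $n_1=1$, and the Carleson measure method of Koch, Tataru and Lamm \cite{KT,KL} otherwise.

The idea of importing the maximum principle of the limit equation through an error estimate appears in \cite{Peng,PSX}. Iteration over parabolic scales is familiar from the renormalization group method \cite{BKL}.

\section{Global existence in the $L^\infty$ framework}\label{s:gl}

We call a datum or a solution \emph{regular} if it is smooth and, outside a ball, equal to a constant $\bar V=(\bar u,0)$. A regular datum generates a regular solution, which can be continued as long as $\|V\|_\infty+\|\nabla V\|_\infty$ remains bounded. This is the classical local theory together with finite speed of propagation; see \cite[Chap.~2]{Majda} or \cite[Chap.~4]{BCD}.

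\subsection{A priori estimates}
Fix a compact set $K\subset\cO$ and $M\ge1$. Let $V$ be a regular solution on $[0,T]$ such that
\begin{equation}\label{A}
u(t,x)\in K,\qquad|z(t,x)|\le M+1,\qquad[V(t)]\le g\le1.
\end{equation}
Constants may depend on $K$ and $M$, but not on $g$, $T$ or the support of $V-\bar V$. From \eqref{blocks} we get
\begin{equation}\label{z}
\|z(t)-e^{-tL_2}z_0\|_\infty+\|\p_tu(t)\|_\infty\lesssim g,\qquad\|z(t)\|_\infty\lesssim e^{-\kappa t}+g.
\end{equation}

\subsubsection{The weighted Lyapunov functional}

\begin{Lem}\label{Lblock}
There are $\theta_0,c>0$ with the following property. Let $j\in\Z$ and $\mu\triangleq\min(1,2^j)$, and assume \eqref{A} with $g\le\theta_0\mu$. Let $Y=(Y_1,Y_2)\in C^1([0,T];L^2)$ have its spectrum in the annulus associated with $\ddj$, and satisfy
$$\p_tY+\sum_kA^k(V)\p_kY+LY=F=(F_1,F_2).$$
If $j\ge0$, or if $V\equiv\bar V$, then for $1\le p\le\infty$,
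\begin{equation}\label{b1}
\|Y(t)\|_{X_p}\lesssim e^{-c\mu^2t}\|Y(0)\|_{X_p}+\int_0^te^{-c\mu^2(t-s)}\|F(s)\|_{X_p}\,ds.
\end{equation}
If $j<0$, then
\begin{equation}\label{b2}
\|Y(t)\|_\infty\lesssim e^{-c4^jt}\|Y(t/2)\|_\infty+\sup_{[t/2,t]}\bigl(4^{-j}\|F_1\|_\infty+2^{-j}\|F_2\|_\infty\bigr).
\end{equation}
\end{Lem}

\begin{proof}
Let $\psi=\psi_{y,\lambda}$ be the weight of Lemma \ref{Lw}, with $\lambda=R/\mu$ and $R\ge1$ to be chosen. In this proof, $\|\cdot\|$ and $(\cdot,\cdot)$ refer to $L^2(\psi^2dx)$. We have $|\nabla\psi|\lesssim\mu\psi/R$. Put
$$\theta\triangleq\frac g\mu+\frac1R,\qquad\cH\triangleq\mu^2\|Y_1\|^2+\|Y_2\|^2,\qquad\text{so that}\quad\mu^2\|Y\|^2\le\cH\le\|Y\|^2.$$

\smallskip\noindent\emph{Step 1: Energy estimate.}
If $j\ge0$, integration by parts gives $|(A^k(V)\p_kY,Y)|\lesssim\theta\|Y\|^2=\theta\cH$. If $j<0$, write $A^k(V)=A^k(u,0)+O(|z|)$ and integrate by parts in the first term only. The upper left block of $A^k(u,0)$ vanishes, so
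$$|(A^k(V)\p_kY,Y)|\lesssim(g+\mu/R)\|Y_2\|\|Y\|+\mu\|z\|_\infty\|Y\|^2.$$
In both cases, \eqref{z} yields
\begin{equation}\label{en}
\frac12\frac d{dt}\|Y\|^2+\kappa\|Y_2\|^2\le C\theta\cH+Ce^{-\kappa t}\|Y\|^2+\|F_1\|\|Y_1\|+\|F_2\|\|Y_2\|.
\end{equation}

\smallskip\noindent\emph{Step 2: Cross estimate.}
Let $\nu\triangleq\min(1,4^{-j})$, so that $\nu4^j=\mu^2$ and $\nu2^j\le\mu$. Set $\cI\triangleq\nu(Y_2,B(u)\nabla Y_1)$. Then $|\cI|\lesssim\|Y\|^2$. Lemma \ref{LG} applied to $\psi Y_1$, together with Lemma \ref{Lw}, gives
$$\nu\|B(u)\nabla Y_1\|^2\ge(c-C\theta^2)\mu^2\|Y_1\|^2.$$
By the equation, and because $\p_tY_1$ is spectrally localized,
\begin{align*}
\|\p_tY_2+B(u)\nabla Y_1\|&\lesssim2^j\|z\|_\infty\|Y_1\|+(1+2^j)\|Y_2\|+\|F_2\|,\\
\|\nabla\p_tY_1\|&\lesssim2^j\|\p_tY_1\|\lesssim4^j\|Y\|+2^j\|F_1\|.
\end{align*}
Also $|\p_tB(u)|\lesssim g$. For small $\theta$, \eqref{z} and Young's inequality now give
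\begin{equation}\label{cross}
\frac d{dt}\cI+c\mu^2\|Y_1\|^2\le C\bigl(\|Y_2\|^2+e^{-\kappa t}\|Y\|^2+\|F_1\|\|Y_2\|+\mu\|F_2\|\|Y_1\|\bigr).
\end{equation}

\smallskip\noindent\emph{Step 3: Conclusion.}
The constants so far do not depend on $R$. Let $\cL\triangleq\|Y\|^2+\eta\cI$. We fix $\eta$ small, and then $R$ large and $\theta_0$ small. Then $\cL\simeq\|Y\|^2$, and \eqref{en} and \eqref{cross} give
$$\frac d{dt}\cL+c\cH\le Ce^{-\kappa t}\cL+C\bigl(\|F_1\|\|Y\|+\|F_2\|\sqrt\cH\bigr).$$
The last term is at most $C\|F\|\sqrt\cL$. It is also at most $\frac c2\cH+C(\mu^{-1}\|F_1\|+\|F_2\|)^2$. We apply Gronwall's lemma, in which $e^{-\kappa t}$ costs only a constant factor.

With the first bound, taking the $L^p$ norm in $y$ and using Lemma \ref{Lw} gives \eqref{b1}. Here we use that $F$ is spectrally localized when $V$ is constant. With the second bound on $[t/2,t]$, taking the supremum in $y$ gives \eqref{b2}, because $\|F_i\|\lesssim\|F_i\|_\infty$.
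\end{proof}

\subsubsection{High and low frequencies analysis}
A bound on the slope implies a better bound on second order quantities. Define
$$m(t)\triangleq g(1+t)^{-1/2}+g^2,\qquad r\triangleq z-e^{-tL_2}z_0+L_2^{-1}B(u)\nabla u.$$
The function $r$ is a variant of the damped mode of \cite{CBD}.

\begin{Prop}\label{Psm}
Assume \eqref{A} with $0<g\le\theta_0$. Then, on $[0,T]$,
\begin{gather}
\|V(t)\|^h\lesssim e^{-ct}\|V_0\|^h+g^2,\label{hf}\\
\|\nabla^2V^\ell\|_\infty+\|\nabla V^h\|_\infty+\|\nabla z\|_\infty+\|\p_tu\|_\infty+\|r\|_\infty\lesssim m(t).\label{sm}
\end{gather}
\end{Prop}

\begin{proof}
The block $V_j$ solves the equation of Lemma \ref{Lblock} with source
$$R_j=(R_{j,1},R_{j,2})\triangleq\sum_k[A^k(V),\ddj]\p_kV.$$

\smallskip\noindent\emph{Step 1: High frequencies.}
By \eqref{compo} and \eqref{com} with $p=\infty$,
$$\sum_{j\ge0}2^{j(\frac d2+1)}\|R_j\|_{X_\infty}\lesssim\|\nabla V\|_\infty\|V\|_{2,\frac d2+1}\lesssim g^2.$$
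Hence \eqref{b1} gives \eqref{hf}. By Lemma \ref{Lw}, $\|\nabla V^h\|_\infty\lesssim\|V\|^h\lesssim m$.

\smallskip\noindent\emph{Step 2: Low frequencies.}
Let
$$N_1\triangleq m+\sum_{j<0}4^j\|V_j\|_\infty,\qquad N\triangleq N_1+\|\nabla z\|_\infty.$$
Since $\|\nabla^2V^\ell\|_\infty+\|\nabla V^h\|_\infty+g^2\lesssim N_1$, every function $f=E(V)\nabla V$ with $E$ smooth satisfies
\begin{equation}\label{osc}
|f(x+h)-f(x)|\lesssim(1+|h|)N_1.
\end{equation}
If $k_j$ denotes the kernel of $\ddj$, then
$$[b,\ddj]f(x)=\int k_j(h)\bigl(b(x)-b(x-h)\bigr)f(x-h)\,dh.$$
This is bounded by $C2^{-j}\|\nabla b\|_\infty\|f\|_\infty$. By (H1) and \eqref{z}, we have $|\nabla A^k_{1,1}(V)|\lesssim|\nabla z|+g|z|\lesssim N$. Therefore
$$\|R_{j,1}\|_\infty\lesssim2^{-j}gN.$$
Next, for $b=A^k(V)$ and $f=\p_kV$, estimate \eqref{osc} gives
$$\bigl(b(x)-b(x-h)\bigr)f(x-h)=(h\cdot\nabla b(x))f(x)+O\bigl(|h|(1+|h|)gN\bigr).$$
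The first moments of $k_j$ vanish, so $\|R_{j,2}\|_\infty\lesssim4^{-j}gN$ for $j<0$.

Let $\Lambda\ge\max(1,1/\theta_0)$. We always have $\|V_j\|_\infty\lesssim2^{-j}g$. For $\Lambda g\le2^j<1$, \eqref{b2} improves this to
$$4^j\|V_j(t)\|_\infty\lesssim g\,2^je^{-c4^jt}+g\,2^{-j}\sup_{[t/2,t]}N.$$
Summing over these $j$, and using the trivial bound when $2^j<\Lambda g$, we obtain
\begin{equation}\label{N1}
N_1(t)\lesssim\Lambda m(t)+\Lambda^{-1}\sup_{[t/2,t]}N.
\end{equation}
By \eqref{osc}, $\|\nabla H^\ell\|_\infty\lesssim N_1$. Integrating the equation of $\nabla z^\ell$ from $t/2$ to $t$, and using Step 1 for $\nabla z^h$, gives
\begin{equation}\label{N2}
\|\nabla z(t)\|_\infty\lesssim m(t)+\sup_{[t/2,t]}N_1.
\end{equation}
As $m(t/2)\le2m(t)$, \eqref{N1} and \eqref{N2} imply $\sup_{[0,T]}N/m\lesssim\Lambda+\Lambda^{-1}\sup_{[0,T]}N/m$. Taking $\Lambda$ large, we get $N\lesssim m$. It follows that $|\p_tu|\lesssim g|z|+|\nabla z|\lesssim m$.

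\smallskip\noindent\emph{Step 3: The damped mode.}
Let $H_0\triangleq B(u)\nabla u$. Then $|H-H_0|\lesssim g|z|+|\nabla z|\lesssim m$. For $s\le t$, we have
$$\|u(t)-u(s)\|_\infty+\|\nabla u^\ell(t)-\nabla u^\ell(s)\|_\infty\lesssim(t-s)m(s).$$
Together with the bound on $\nabla u^h$, this gives $\|H_0(t)-H(s)\|_\infty\lesssim(1+t-s)m(s)$. By Duhamel's formula,
$$r(t)=L_2^{-1}e^{-tL_2}H_0(t)+\int_0^te^{-(t-s)L_2}\bigl(H_0(t)-H(s)\bigr)\,ds.$$
Hence $\|r(t)\|_\infty\lesssim m(t)$.
\end{proof}

\subsubsection{Comparison with the limit system}

\begin{Prop}\label{Pcomp}
Assume \eqref{A} with $0<g\le\theta_0$. Let $U$ be a solution of \eqref{P} with datum $u_0$, with values in $K$ and with $\|\nabla U\|_\infty\le g$ on $[0,T]$. Then, on $[0,T]$,
\begin{gather}
\|u(t)-U(t)\|_\infty\le Cg\,e^{Cg^2t},\label{c1}\\
[V(t)]\le\|\nabla U(t)\|_\infty+Cg\,e^{Cg^2t}\bigl((1+t)^{-1/4}+g^{1/2}\bigr).\label{c2}
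\end{gather}
\end{Prop}

\begin{proof}
\emph{Step 1: The equation of $u$.}
Let $\zeta\triangleq z-e^{-tL_2}z_0$, so that $|\zeta|\lesssim g$ and $|\nabla\zeta|\lesssim m$. Replacing $z$ by $\zeta$ in the first equation of \eqref{blocks} creates an error $O(ge^{-\kappa t})$. By Taylor's formula and (H1),
$$\p_tu+\sum_k\Bigl(\bigl(D_zA^k_{1,1}(u,0)\zeta\bigr)\p_ku+A^k_{1,2}(u,0)\p_k\zeta\Bigr)=O(gm+ge^{-\kappa t}).$$
We insert $\zeta=-L_2^{-1}B(u)\nabla u+r$ and write $A^k_{1,2}(u,0)\p_kr=\p_k(A^k_{1,2}(u,0)r)+O(gm)$. This gives
$$\p_tu=\p_k\bigl(a^{kl}(u)\p_lu\bigr)+Q(u)(\nabla u,\nabla u)+\dive O(m)+O(gm+ge^{-\kappa t}).$$

\smallskip\noindent\emph{Step 2: The equation of $w\triangleq u-U$.}
We have
\begin{align*}
a^{kl}(u)\p_lu-a^{kl}(U)\p_lU&=\p_l\bigl(a^{kl}(u)w\bigr)+O(g|w|),\\
Q(u)(\nabla u,\nabla u)-Q(U)(\nabla U,\nabla U)&=Q(U)(\nabla u^\ell+\nabla U,\nabla w)+O(gm+g^2|w|).
\end{align*}
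The coefficient of $\nabla w$ in the last line is $O(g)$. Its gradient is $O(gt^{-1/2}+g^2)$, by \eqref{sm} and Lemma \ref{LU}. Taking the derivative off $w$, we obtain $w(0)=0$ and
$$\p_tw=\p_k\p_l\bigl(a^{kl}(u)w\bigr)+\dive F+G,$$
where
$$|F|\lesssim m+g|w|,\qquad|G|\lesssim gm+ge^{-\kappa t}+(gt^{-1/2}+g^2)|w|.$$

\smallskip\noindent\emph{Step 3: Freezing the coefficients.}
Fix $(t,x)$ and let $a_0\triangleq a(u(t,x))$. The fundamental solution of $\p_t-a_0^{kl}\p_k\p_l$ is $\mathcal K(s,y)=s^{-d/2}\mathcal K(1,y/\sqrt s)$. By ellipticity, $\mathcal K(1,\cdot)$ stays in a bounded subset of the Schwartz class. For $s<t$, the bound on $\p_tu$ in \eqref{sm} gives
$$|a(u(s,y))-a_0|\lesssim g|x-y|+g\sqrt{t-s}+g^2(t-s).$$
Hence, uniformly in $\theta\ge0$,
$$\int|\nabla^2\mathcal K(t-s+\theta,x-y)|\,|a(u(s,y))-a_0|\,dy\lesssim g(t-s)^{-1/2}+g^2.$$
We test the equation of $w$ against $\mathcal K(t-s+\theta,x-y)$ on $(0,t)\times\R^d$, let $\theta\to0$, and take the supremum in $x$. Since
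$$\int_0^t\bigl((t-s)^{-1/2}m(s)+gm(s)+ge^{-\kappa s}\bigr)\,ds\lesssim g(1+g^2t),$$
we arrive at
$$\|w(t)\|_\infty\lesssim g(1+g^2t)+\int_0^tq(t,s)\|w(s)\|_\infty\,ds,\qquad q(t,s)\triangleq\frac g{\sqrt{t-s}}+\frac g{\sqrt s}+g^2.$$
For $\Lambda\ge1$, we have $\int_0^tq(t,s)e^{-\Lambda g^2(t-s)}ds\lesssim\Lambda^{-1/2}$. For $\Lambda$ large, the integral term is therefore absorbed in the norm $\sup_te^{-\Lambda g^2t}\|w(t)\|_\infty$. This proves \eqref{c1}.

\smallskip\noindent\emph{Step 4: The slope.}
Let $\omega_\lambda$ be a nonnegative mollifier of width $\lambda\ge1$. By \eqref{osc},
$$\nabla u=\omega_\lambda*\nabla U+\nabla\omega_\lambda*w+O(\lambda m).$$
Choose $\lambda=(2g/m)^{1/2}\ge1$. Then $\|\nabla u\|_\infty\le\|\nabla U\|_\infty+Ce^{Cg^2t}\sqrt{gm}$. Since also $\|\nabla z\|_\infty+\|V\|^h\lesssim m\lesssim\sqrt{gm}$, we get \eqref{c2}.
\end{proof}

\subsubsection{Halving the slope}

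\begin{Prop}\label{Pstep}
Let $K_0\subset\cO$ be compact and $M,\Gamma\ge1$. There are $C_0,\delta_*>0$ with the following property. Let $0<\delta\le\delta_*$, and let $V_0$ be a regular datum with $\|z_0\|_\infty\le M$ and $[V_0]\le\delta$. Suppose that \eqref{P} has a global solution $U$ with datum $u_0$ and values in $K_0$, such that
$$\|\nabla U(t)\|_\infty\le\Gamma\min(\delta,t^{-1/2}).$$
Then $V$ exists up to time $T\triangleq16\Gamma^2\delta^{-2}$, and
$$\sup_{[0,T]}\bigl([V]+\|u-U\|_\infty\bigr)\le C_0\delta,\qquad[V(T)]\le\frac\delta2,\qquad\|z(T)\|_\infty\le M.$$
\end{Prop}

\begin{proof}
Let $K\subset\cO$ be a compact neighbourhood of $K_0$. Consider an interval starting at $0$ on which \eqref{A} holds, with $\Gamma\delta\le g\le\theta_0$. Applying $\nabla\dot S_0$ to \eqref{S} gives $\|\nabla V^\ell(t)\|_\infty\lesssim\delta+\int_0^t[V]$. With \eqref{hf} and Gronwall's lemma, this yields
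\begin{equation}\label{short}
[V(t)]\le Ce^{Ct}(\delta+g^2).
\end{equation}
Let $C_*\ge1$ dominate the constants in \eqref{z}, \eqref{c1}, \eqref{c2} and \eqref{short}. Set
$$T_0\triangleq(8C_*e^{C_*})^4,\qquad C_1\triangleq4\max(\Gamma,C_*e^{C_*T_0}),\qquad g\triangleq C_1\delta.$$
The constant $\delta_*$ is chosen last. As long as \eqref{A} holds and $t\le T$, there are three cases.
\begin{itemize}
\item If $t\le T_0$, then \eqref{short} and $g^2\le\delta$ give $[V(t)]\le g/2$.
\item If $T_0\le t\le g^{-2}$, then \eqref{c2} gives $[V(t)]\le g/4+g/8+C_*e^{C_*}g^{3/2}\le g/2$.
\item If $g^{-2}\le t\le T$, then $g^2t\le16\Gamma^2C_1^2$. The last term of \eqref{c2} is then $O(\delta^{3/2})$, so
\begin{equation}\label{late}
[V(t)]\le\Gamma\min(\delta,t^{-1/2})+\delta/4\le g/2.
\end{equation}
\end{itemize}
Moreover, $\|u-U\|_\infty=O(\delta)$ by \eqref{c1}, and $\|z(t)\|_\infty\le Me^{-\kappa t}+C_*g$ by \eqref{z}. For small $\delta_*$, all three conditions in \eqref{A} are thus strictly improved. By continuity and the continuation criterion, they hold up to time $T$. At $t=T$, \eqref{late} gives $[V(T)]\le\delta/2$, and the bound on $z$ gives $\|z(T)\|_\infty\le M$.
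\end{proof}

\subsubsection{The final a priori estimate}\label{ss:final}
We now prove the bounds of Theorems \ref{T1} and \ref{T2} for regular data. Let $\Phi_t$ be the flow of \eqref{P} and $\Gamma$ the constant given by Proposition \ref{Pflow}. Define
$$\delta^{(k)}\triangleq2^{-k}\delta,\qquad t_0\triangleq0,\qquad t_{k+1}\triangleq t_k+16\Gamma^2(\delta^{(k)})^{-2}.$$
We apply Proposition \ref{Pstep} successively at the times $t_k$, with slope $\delta^{(k)}$. This is possible as long as $u(t_k)$ is an admissible datum for Proposition \ref{Pflow}, and it gives
\begin{equation}\label{it}
[V(t)]+\|u(t)-\Phi_{t-t_k}u(t_k)\|_\infty\le C_02^{-k}\delta\qquad\text{for }t_k\le t\le t_{k+1}.
\end{equation}
We check admissibility by induction.

\smallskip\noindent\emph{The case of Theorem \ref{T2}.}
Let $K_0\subset\cO$ be a compact interval containing $I$ in its interior, and use Proposition \ref{Pflow}(2) on $K_0$. By the maximum principle and \eqref{it}, step $k$ enlarges the range of $u$ by at most $C_02^{-k}\delta$ on each side. Hence
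$$\inf u_0-2C_0\delta\le u\le\sup u_0+2C_0\delta,$$
and $u$ remains in $K_0$ if $\delta$ is small.

\smallskip\noindent\emph{The case of Theorem \ref{T1}.}
With $\eta_1$ from Proposition \ref{Pflow}(1), take $K_0=\bar B(\bar u,\Gamma\eta_1)$ and $\eta_0=\eta_1/(2\Gamma^2)$. Suppose that $\|u(t_i)-\bar u\|_\infty\le\eta_1/\Gamma$ for all $i\le k$. Then every $\Phi_su(t_i)$ lies within $\eta_1$ of $\bar u$. For $t\in[t_k,t_{k+1}]$, write
$$u(t)-\Phi_tu_0=u(t)-\Phi_{t-t_k}u(t_k)+\sum_{i=1}^k\Bigl(\Phi_{t-t_i}u(t_i)-\Phi_{t-t_i}\Phi_{t_i-t_{i-1}}u(t_{i-1})\Bigr).$$
By \eqref{it} and the Lipschitz bound \eqref{Lip},
\begin{equation}\label{tel}
\|u(t)-\Phi_tu_0\|_\infty\le2\Gamma C_0\delta.
\end{equation}
Thus $\|u(t)-\bar u\|_\infty\le\Gamma\|u_0-\bar u\|_\infty+2\Gamma C_0\delta$. For small $\delta$ this is at most $\eta_1/\Gamma$, which closes the induction.

\smallskip
In both cases the solution is global. Since $2^{-k}\delta\lesssim\gamma(t)$ for $t\le t_{k+1}$, we have $[V(t)]\lesssim\gamma(t)$. The equation of $z$ then gives $\|z(t)-e^{-tL_2}z_0\|_\infty\lesssim\gamma(t)$, which completes the proof of \eqref{decay}.

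Finally, we apply Proposition \ref{Psm} on $[t/2,t]$ with $g=C\gamma(t)$. We have $\gamma(t)\le(1+t)^{-1/2}$ and $e^{-tL_2/2}z(t/2)=e^{-tL_2}z_0+O(e^{-\kappa t/2}\gamma(t))$. Therefore
\begin{equation}\label{second}
\|\nabla^2V^\ell(t)\|_\infty+\|\nabla V^h(t)\|_\infty+\|r(t)\|_\infty\lesssim\gamma(t)(1+t)^{-1/2}.
\end{equation}

\subsection{Proof of the existence part of Theorems \ref{T1} and \ref{T2}}\label{ss:ex}
In the case of Theorem \ref{T2}, choose $\bar u$ in the range of $u_0$. Let $\chi\in C_c^\infty(\R^d;[0,1])$ equal $1$ near the origin, let $\chi_n\triangleq\chi(\cdot/n)$, and set
$$V_0^n\triangleq\bar V+\chi_n\,\omega_{1/n}*(V_0-\bar V).$$
These data are regular and converge locally uniformly to $V_0$. By convexity, they satisfy the same pointwise constraints as $V_0$. By \eqref{prod} with $p=\infty$ and $(\alpha,\beta)=(2,\frac d2+1)$, we have $[V_0^n]\lesssim[V_0]+1/n$.

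After decreasing $\delta_0$, the corresponding solutions $V^n$ are therefore global for large $n$ and obey the above bounds uniformly. They are bounded in $W^{1,\infty}(\R_+\times\R^d)$. A subsequence converges locally uniformly to a Lipschitz solution $V$ with datum $V_0$, and $\nabla V^n(t)$ converges weakly-$*$ for each $t$. The dyadic blocks converge locally uniformly, so all bounds pass to the limit by Fatou's lemma.

Step 1 of the proof of Proposition \ref{Psm} also gives a uniform bound on
$$\sum_{j\ge0}2^{j(\frac d2+1)}\sup_{[0,T]}\|V^n_j\|_{X_\infty}$$
for each finite $T$. Hence $\sum_{j\ge0}\nabla V_j$ converges uniformly on $[0,T]\times\R^d$. So $\nabla V$ is continuous, and by \eqref{S} so is $\p_tV$.

\subsection{Uniqueness}
The difference $w$ of two bounded Lipschitz solutions $V^1,V^2$ satisfies
$$\p_tw+\sum_kA^k(V^1)\p_kw+Lw=O(|w|).$$
With $\psi=\psi_{0,1}$, integration by parts gives $\frac d{dt}\|\psi w\|_{L^2}^2\le C\|\psi w\|_{L^2}^2$. Thus $w=0$ if $w(0)=0$. This completes the proof of Theorems \ref{T1}, \ref{T2} and \ref{T3}.

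\subsection{Proof of Proposition \ref{Pblow}}
Let $u\in\R^2$ and $z=(z^1,\dots,z^d)\in(\R^2)^d$. For a symmetric $2\times2$ matrix $A(u,z)$, consider
$$\p_tu+A(u,z)\p_1u+\sum_k\p_kz^k=0,\qquad\p_tz^k+\p_ku+z^k=0.$$
This system is symmetric and satisfies (H2). Identifying $\R^2$ with $\mathbb C$, we look for solutions
$$u=\varrho(t)e^{i\lambda x_1},\qquad z^1=-i\lambda q(t)e^{i\lambda x_1},\qquad z^k=0\quad(k\ge2),$$
with $\varrho,q$ real and $\lambda>0$ small. The equations for $z$ reduce to $q'=\varrho-q$, and $\|V_0\|^h=0$.

(1) Take $A=u\otimes z^1+z^1\otimes u$, so that (H1) holds. The equation for $u$ becomes $\varrho'=\lambda^2q(\varrho^2-1)$. Let $\varrho(0)=q(0)=2$, so that $\|z_0\|_\infty+[V_0]=O(\lambda)$. The region $\{\varrho\ge2,\ q\ge2\}$ is invariant, and there $\varrho'\ge\lambda^2\varrho^2$. The solution blows up in finite time.

(2) Take $A=-(u\otimes iu+iu\otimes u)$. The equation for $u$ becomes $\varrho'=\lambda\varrho^3-\lambda^2q$. Let $\varrho(0)=q(0)=\sqrt{2\lambda}$, so that $\|V_0\|_\infty+[V_0]=O(\sqrt\lambda)$. The region $\{0\le q\le\varrho,\ \varrho^2\ge2\lambda\}$ is invariant, and there $\varrho'\ge\lambda\varrho^3/2$. The solution again blows up in finite time. \qed

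\section{Estimates in the $L^p$ framework}\label{s:Lp}

We prove Theorem \ref{T4}. Since $Z_0$ tends to $0$ at infinity, we have $\|Z_0\|_\infty\lesssim\|Z_0\|_\sigma$. By scaling, $\|\chi_n\|_\sigma\lesssim1$. So \eqref{prod} shows that the approximate data of Subsection \ref{ss:ex} satisfy $\|V_0^n-\bar V\|_\sigma\lesssim\|Z_0\|_\sigma$. By Fatou's lemma, it suffices to treat regular solutions. For these, the quantity
$$\mathcal X\triangleq\sup_{[0,T]}\|Z\|_\sigma+\int_0^T\bigl(\|Z\|_{\sigma+2}+\|z\|_{\sigma+1}+(1+t)^{-1/2}\|Z\|_{\sigma+1}\bigr)\,dt$$
is finite for every finite $T$.

\smallskip\noindent\emph{Step 1: Pointwise smallness.}
Theorem \ref{T1} gives $\|Z\|_{W^{1,\infty}}\lesssim c_0$. Mollifying at a scale $\lambda\ge1$ and using \eqref{second}, we get $\|\nabla Z\|_\infty\lesssim c_0/\lambda+\lambda/(1+t)$. When $c_0(1+t)\ge1$ we take $\lambda^2=c_0(1+t)$, and otherwise we use $\|\nabla Z\|_\infty\lesssim c_0$. Together with the equation of $z$, this gives
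\begin{equation}\label{eta}
\|Z\|_\infty+(1+t)^{1/2}\bigl(\|\nabla Z\|_\infty+\|z\|_\infty\bigr)\lesssim\eta\triangleq\sqrt{c_0}.
\end{equation}

\smallskip\noindent\emph{Step 2: High frequencies.}
We use \eqref{b1}, together with \eqref{compo} and \eqref{com} for $(\alpha,\beta)=(\sigma+2,\frac d2+1)$. The contribution of $j\ge0$ to $\mathcal X$ is then at most
$$C\|Z_0\|_\sigma+C\int_0^T\|\nabla Z\|_\infty\|Z\|_{\sigma+2}\lesssim\|Z_0\|_\sigma+\eta\mathcal X.$$

\smallskip\noindent\emph{Step 3: Low frequencies.}
With $\bar A^k\triangleq A^k(\bar V)$, we have
$$\p_tZ+\sum_k\bar A^k\p_kZ+LZ=F=(F_1,F_2)\triangleq-\sum_k\bigl(A^k(V)-\bar A^k\bigr)\p_kZ.$$
By (H1), each entry of $A^k_{1,1}(V)$ has the form $E(V)\cdot z$ with $E$ smooth. Hence $|A^k_{1,1}(V)|_{\sigma+1}\lesssim\|z\|_{\sigma+1}+\|z\|_\infty\|Z\|_{\sigma+1}$. From \eqref{compo}, \eqref{prod2} and \eqref{eta} we obtain
\begin{equation}\label{F}
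\begin{gathered}
|F|_\sigma\lesssim\eta\|Z\|_{\sigma+1},\qquad|F|_{\sigma+1}\lesssim\eta\|Z\|_{\sigma+2},\\
|F_1|_\sigma\lesssim\eta\|z\|_{\sigma+1}+\eta(1+t)^{-1/2}\|Z\|_{\sigma+1}.
\end{gathered}
\end{equation}
Let $\zeta$ solve $\p_t\zeta+L_2\zeta=F_2$ with $\zeta(0)=0$. Then
$$\sup_{[0,T]}\|\zeta\|^\ell_\sigma+\int_0^T\|\zeta\|^\ell_{\sigma+1}\lesssim\eta\mathcal X.$$
The function $Y\triangleq Z-(0,\zeta)$ solves the constant coefficient system with source $(F_1,0)-\sum_k\bar A^k\p_k(0,\zeta)$. The time integral of the $\|\cdot\|^\ell_\sigma$ norm of this source is $O(\eta\mathcal X)$. We apply \eqref{b1} to $Y_j$ for $j<0$, and note that
$$\int_s^\infty\bigl(4^j+2^j(1+t)^{-1/2}\bigr)e^{-c4^j(t-s)}\,dt\lesssim1\qquad\text{for all }s\ge0.$$
Adding back $\zeta$, we get
$$\sup_{[0,T]}\|Z\|^\ell_\sigma+\int_0^T\bigl(\|Z\|^\ell_{\sigma+2}+(1+t)^{-1/2}\|Z\|^\ell_{\sigma+1}\bigr)\lesssim\|Z_0\|_\sigma+\eta\mathcal X.$$
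The equation of $z$ and \eqref{F} give the same bound for $\int_0^T\|z\|^\ell_{\sigma+1}$. For small $c_0$, we conclude that $\mathcal X\lesssim\|Z_0\|_\sigma$.

\smallskip\noindent\emph{Step 4: The remaining norms.}
We have $|H|_\sigma\lesssim\|Z\|_{\sigma+1}$ and $\|Z\|^2_{\sigma+1}\le\|Z\|_\sigma\|Z\|_{\sigma+2}$. With the equation of $z$ at low frequencies, this gives the $L^2$ bound in time.

Next, \eqref{F} gives $|\p_tZ|_{\sigma+1}\lesssim\|Z\|_{\sigma+2}+\|z\|_{\sigma+1}$, which controls the high frequencies of $\p_tz$. For the low frequencies we use $(\p_t+L_2)\p_tz=-\p_tH$ and the identity
$$\p_t\bigl(A^k(V)\p_kZ\bigr)=\p_k\bigl(A^k(V)\p_tZ\bigr)+\p_t\bigl(A^k(V)\bigr)\p_kZ-\p_k\bigl(A^k(V)\bigr)\p_tZ.$$
By Lemma \ref{LN},
$$\|\p_tH\|^\ell_\sigma\lesssim|\p_tZ|_{\sigma+1}+\|\p_tZ\|_\infty\|Z\|_{\sigma+1}.$$
By \eqref{eta}, $\|\p_tZ\|_\infty\lesssim(1+t)^{-1/2}$, so the time integral of the right-hand side is $O(\mathcal X)$. Since $\|\p_tz(0)\|^\ell_\sigma\lesssim\|Z_0\|_\sigma$, Theorem \ref{T4} follows. \qed

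\section{Relaxation limit}\label{s:rel}

We prove Theorem \ref{T5}. The solution $U=\Phi_\tau u_0$ exists by Proposition \ref{Pflow} and is unique by Lemma \ref{LU}.

Suppose first that $\e=1$ and that the data are regular. In the setting of Theorem \ref{T1}, \eqref{err} is \eqref{tel}. For the Euler system, Proposition \ref{Pflow}(3) provides \eqref{Lip} for all data with values in the interval $K_0$ of Subsection \ref{ss:final}, so the proof of \eqref{tel} applies without change. In the general setting of Theorem \ref{T2}, we use \eqref{c1} with $g=C\delta$ instead. In all cases, \eqref{second} gives $\|r(t)\|_\infty\le C\delta t^{-1/2}$.

For general data, consider the approximations of Subsection \ref{ss:ex}. By \eqref{grad} and Lemma \ref{LU}, a subsequence of $\Phi_tu_0^n$ converges locally uniformly to a solution with datum $u_0$, which must be $U$. The estimates pass to the limit.

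For general $\e$, we apply these estimates to $V(\e t,\e x)$ at time $t=\tau/\e^2$. System \eqref{P} is invariant under parabolic rescaling, so we obtain \eqref{err}. The left-hand side of \eqref{Darcy} equals $\e^{-1}\|r(\tau/\e^2)\|_\infty$, which is at most $C\delta\tau^{-1/2}$. \qed

\section{Appendix}

For $y\in\R^d$ and $\lambda>0$, let
$$\psi_{y,\lambda}(x)\triangleq\lambda^{-d/2}\bigl(1+|x-y|^2/\lambda^2\bigr)^{-(d+1)/2}.$$

\begin{Lem}\label{Lw}
Let $1\le p\le\infty$ and $R\ge1$, and let $f$ be bounded with spectrum in the annulus associated with $\ddj$.
\begin{enumerate}
\item If $\lambda\ge2^{-j}$, then $\|\psi_{y,\lambda}\nabla f\|_{L^2}\simeq2^j\|\psi_{y,\lambda}f\|_{L^2}$, uniformly in $j,y,\lambda$.
\item If $j\ge0$, then $\|f\|_\infty\lesssim2^{jd/2}\|f\|_{X_\infty}$.
\item For every function $F$, we have $\bigl\|\|\psi_{y,R}F\|_{L^2}\bigr\|_{L^p_y}\simeq_R\|F\|_{X_p}$.
\item If $j<0$, then $\|f\|_{X_p}\simeq\|f\|_{L^p}\simeq_R\bigl\|\|\psi_{y,R2^{-j}}f\|_{L^2}\bigr\|_{L^p_y}$.
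\end{enumerate}
\end{Lem}

\begin{proof}
We have $\psi_{y,\lambda}(x)\lesssim(1+|h|/\lambda)^{d+1}\psi_{y,\lambda}(x-h)$. For $k$ in the Schwartz class, convolution with $2^{jd}k(2^j\cdot)$ is therefore uniformly bounded on $L^2(\psi_{y,\lambda}^2dx)$. The usual proof of Bernstein's inequalities then gives (1).

For (2), write $f$ as such a convolution of itself and apply the Cauchy--Schwarz inequality on unit cubes. Statement (3) follows by splitting $\R^d$ into unit cubes, on which the suprema of the weight are summable.

If the spectrum of $f$ lies in a fixed ball, then
$$\sup_{B(y,1)}|f|\lesssim\int(1+|x-y|)^{-d-1}|f(x)|\,dx.$$
The $L^p_y$ norm of the right-hand side is controlled by each of $\|f\|_{L^p}$ and $\|f\|_{X_p}$, and that of the left-hand side controls both. This gives the first equivalence in (4). The second follows from it and (3), applied to $f(2^{-j}\cdot)$.
\end{proof}

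The following estimates are proved as in \cite[Chap.~2]{BCD}, with $X_p$ in place of $L^p$.

\begin{Lem}\label{LN}
Let $1\le p\le\infty$ and $\alpha,\beta>0$. Let $b,f$ be bounded and Lipschitz, and let $E$ be smooth. Then
\begin{align}
\|bf\|_{\alpha,\beta}&\lesssim\|b\|_\infty\|f\|_{\alpha,\beta}+\|f\|_\infty\|b\|_{\alpha,\beta},\label{prod}\\
\|E(f)\|_{\alpha,\beta}&\le C(E,\|f\|_\infty)\|f\|_{\alpha,\beta},\label{compo}\\
\|b\nabla f\|_{\alpha,\beta}&\lesssim\|b\|_\infty\|f\|_{\alpha+1,\beta+1}+\|f\|_{W^{1,\infty}}\|b\|_{\alpha+1,\beta},\label{prod2}\\
\sum_{j\ge0}2^{j\beta}\|[b,\ddj]\nabla f\|_{X_p}&\lesssim\|\nabla b\|_\infty\|f\|_{\alpha,\beta}+\|\nabla f\|_\infty\|b\|_{\alpha,\beta}.\label{com}
\end{align}
\end{Lem}

\begin{proof}
Convolution with $L^1$ functions and multiplication by $L^\infty$ functions are bounded on $X_p$. Write $\|\cdot\|$ for the norm of $X_p$. Bony's decomposition gives, for a fixed integer $N_0$,
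\begin{align*}
\|\ddj(bf)\|&\lesssim\sum_{i\ge j-N_0}\bigl(\|b\|_\infty\|f_i\|+\|f\|_\infty\|b_i\|\bigr),\\
\|\ddj(b\nabla f)\|&\lesssim\|b\|_\infty\sum_{i\ge j-N_0}2^i\|f_i\|+\sum_{|i-j|\le N_0}\|\dot S_{i-1}\nabla f\|_\infty\|b_i\|,\\
\|[b,\ddj]\nabla f\|&\lesssim\sum_{|i-j|\le N_0}\|[\dot S_{i-1}b,\ddj]\nabla f_i\|+\|\nabla f\|_\infty\sum_{i\ge j-N_0}\|b_i\|.
\end{align*}
Here $\|\dot S_{i-1}\nabla f\|_\infty\lesssim\min(1,2^i)\|f\|_{W^{1,\infty}}$. By their kernel representation, the commutators on the right are $O(\|\nabla b\|_\infty\|f_i\|)$. The weights $\varpi_j$ that define $\|\cdot\|_{\alpha,\beta}$ satisfy $\sum_{j\le i+N_0}\varpi_j\lesssim\varpi_i$. Summing gives \eqref{prod}, \eqref{prod2} and \eqref{com}.

For \eqref{compo}, let $e_i\triangleq E(\dot S_{i+1}f)-E(\dot S_if)$. Then $\|\nabla^ke_i\|\lesssim2^{ik}\|f_i\|$ for all $k\ge0$. Moreover $\ddj E(f)=\sum_i\ddj e_i$, because $\nabla E(\dot S_if)\to0$ uniformly as $i\to-\infty$. Hence
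$$\|\ddj E(f)\|\lesssim\sum_i\min\bigl(1,2^{k(i-j)}\bigr)\|f_i\|,$$
and it suffices to take $k>\max(\alpha,\beta)$.
\end{proof}

We also used G\aa rding's inequality in the following form.

\begin{Lem}\label{LG}
If $u$ takes values in a compact set $K\subset\cO$ and $\|\nabla u\|_\infty\le g$, then for all $f\in H^1$,
$$\|B(u)\nabla f\|_{L^2}^2\ge c\|\nabla f\|_{L^2}^2-Cg^2\|f\|_{L^2}^2.$$
\end{Lem}

\begin{proof}
For constant $u$, this follows from (H2) and Plancherel's theorem. In general, take a partition of unity $\sum_i\phi_i^2=1$ with supports of diameter $c'/g$ and $\sum_i|\nabla\phi_i|^2\lesssim(g/c')^2$. Apply the constant case to $\phi_if$, with $u$ frozen at a point of the support. For small $c'$ the freezing error is absorbed, and we sum over $i$.
\end{proof}

We finally turn to \eqref{P}, whose time variable we now denote by $t$.

\begin{Lem}\label{LU}
A solution of \eqref{P} is determined by its datum. If $U$ takes values in a compact set $K\subset\cO$ and $\|\nabla U\|_\infty\le g$ on $[0,T]$, then on this interval
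$$\|U(t)-U(s)\|_\infty\lesssim g|t-s|^{1/2}\quad\text{if }|t-s|\le g^{-2},\qquad\|\nabla^2U(t)\|_\infty\lesssim gt^{-1/2}+g^2.$$
\end{Lem}

\begin{proof}
The difference $w$ of two solutions satisfies
$$\p_tw=\p_k\bigl(a^{kl}(U)\p_lw\bigr)+\dive O(|w|)+O(|w|+|\nabla w|).$$
Uniqueness follows from the energy estimate with weight $\psi_{0,1}$ and Lemma \ref{LG}.

We have $\p_tU=\dive O(g)+O(g^2)$. Mollifying in space at scale $|t-s|^{1/2}$ gives the first bound.

For the second, let $\lambda=\frac12\min(\sqrt t,1/g)$ and consider
$$\bigl(U(t+\lambda^2s,x+\lambda y)-U(t,x)\bigr)/(g\lambda),\qquad-1<s\le0,\quad|y|<1.$$
This function and its gradient are bounded. It solves a strongly parabolic system in nondivergence form, with uniformly H\"older coefficients and a right-hand side that is quadratic in the gradient, hence bounded. The interior $W^{2,1}_q$ estimate with $q>d+2$ bounds a H\"older norm of the gradient. The interior Schauder estimate then bounds the second derivatives. For these linear estimates, see \cite[Chap.~IV and VII]{LSU}.
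\end{proof}

Part (1) of the next proposition follows the method of Koch and Lamm \cite{KL}, and part (2) is classical.

\begin{Prop}\label{Pflow}
In each case below there is $\Gamma\ge1$ such that every Lipschitz datum $U_0$ of the stated class generates a global solution $\Phi_tU_0$ of \eqref{P}, with
\begin{equation}\label{grad}
\|\nabla\Phi_tU_0\|_\infty\le\Gamma\min\bigl(\|\nabla U_0\|_\infty,t^{-1/2}\bigr).
\end{equation}
\begin{enumerate}
\item The class is $\|U_0-\bar u\|_\infty\le\eta_1$, where $\bar u\in\cO$ and $\eta_1$ is small. Then $\bar B(\bar u,\Gamma\eta_1)\subset\cO$, and any two data of the class satisfy
\begin{equation}\label{Lip}
\sup_{t\ge0}\|\Phi_tU_0-\Phi_tU_0'\|_\infty\le\Gamma\|U_0-U_0'\|_\infty.
\end{equation}
\item We have $n_1=1$, and the class consists of the functions with values in a given compact interval of $\cO$. Then $\inf U_0\le\Phi_tU_0\le\sup U_0$.
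\item For the Euler system, \eqref{Lip} also holds in the class of {\rm(2)}.
\end{enumerate}
\end{Prop}

\begin{proof}
(1) Define
\begin{gather*}
\mathcal C_q(F)\triangleq\sup_{x,R}\Bigl(R^{-d}\int_0^{R^2}\!\!\int_{B(x,R)}|F|^q\Bigr)^{1/q},\qquad\|G\|_{\mathcal G}\triangleq\sup_tt\|G\|_\infty+\mathcal C_1(G),\\
\|F\|_{\mathcal F}\triangleq\sup_t\bigl(t^{1/2}\|F\|_\infty+t^{3/4}\|F\|_{\dot C^{1/2}}\bigr)+\mathcal C_2(F),\qquad\|w\|_{\mathcal W}\triangleq\sup_t\|w\|_\infty+\|\nabla w\|_{\mathcal F}.
\end{gather*}
Let $w$ be given by Duhamel's formula for $\p_tw-a^{kl}(\bar u)\p_k\p_lw=\dive F+G$, $w(0)=w_0$. We claim that
\begin{equation}\label{lin}
\|w\|_{\mathcal W}\lesssim\|w_0\|_\infty+\|F\|_{\mathcal F}+\|G\|_{\mathcal G}.
\end{equation}
Normalize the right-hand side to $1$.

The contribution of $F$ to $\|w(t)\|_\infty$ is at most $C\int_0^t(t-s)^{-1/2}s^{-1/2}ds\lesssim1$. For $G$ and $s>t/2$, we use $\|G(s)\|_\infty\le1/s$. For $s<t/2$, the kernel is bounded by $Ct^{-d/2}(1+|x-y|/\sqrt t)^{-d-1}$, and we use $\mathcal C_1(G)$ on balls of radius $\sqrt t$. Thus $\|w(t)\|_\infty\lesssim1$.

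Restarting Duhamel's formula at $t/2$ gives, for $2^j\sqrt t\ge1$,
$$\|w_j(t)\|_\infty\lesssim e^{-c4^jt}+4^{-j}\bigl(2^{j/2}t^{-3/4}+t^{-1}\bigr)\lesssim(2^j\sqrt t)^{-3/2}.$$
Together with $\|w_j\|_\infty\lesssim1$, this bounds $t^{1/2}\|\nabla w\|_\infty+t^{3/4}\|\nabla w\|_{\dot C^{1/2}}$.

Lastly, the energy estimate with the weight $\psi=\psi_{x,R}$ gives
$$\int_0^{R^2}\!\!\int\psi^2|\nabla w|^2\lesssim\sup_t\|w\|_\infty^2+\int_0^{R^2}\!\!\int\psi^2\bigl(|F|^2+|G||w|\bigr)\lesssim1.$$
This proves \eqref{lin}.

For $w=U-\bar u$, system \eqref{P} has the above form with
$$F=\bigl(a(\bar u+w)-a(\bar u)\bigr)\nabla w,\qquad G=Q(\bar u+w)(\nabla w,\nabla w).$$
Note that $t^{1/4}\|w\|_{\dot C^{1/2}}\lesssim\|w\|_{\mathcal W}$. On the ball of radius $\eta\le1$ in $\mathcal W$, the map $w\mapsto(F,G)\in\mathcal F\times\mathcal G$ is therefore Lipschitz with constant $O(\eta)$, and it vanishes at $0$. The contraction principle gives a global solution, the bound \eqref{Lip} and the decay $t^{-1/2}$. Applying \eqref{Lip} to translates of $U_0$ gives the other half of \eqref{grad}. Smoothness for $t>0$ follows from interior regularity.

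(2) We use the following facts from \cite[Chap.~V, \S\S1, 3, 8]{LSU} on uniformly parabolic scalar equations in divergence form with quadratic growth in the gradient. The Cauchy problem with smooth bounded data has a global classical solution, which for \eqref{P} obeys the maximum principle. Moreover, the gradient of a solution on a unit cylinder is bounded in the interior in terms of its supremum and the structure constants. By scaling, $\|\nabla U(t)\|_\infty\lesssim t^{-1/2}$.

Let $g=\|\nabla U_0\|_\infty$. For $\Lambda$ large, the functions $e^{\pm\Lambda U}$ are subsolutions of $\p_t-a^{kl}(U)\p_k\p_l$, while $(|x-x_0|^2+\Lambda t)^{1/2}$ is a supersolution. By comparison,
$$|U(t,x)-U_0(x_0)|\lesssim g\bigl(|x-x_0|+\sqrt t\bigr).$$
On the backward cylinder of radius $\sqrt t/2$ at $(t,x_0)$, the function $U-U_0(x_0)$ solves a linear equation. After rescaling to unit size, this equation has uniformly H\"older leading coefficients and a bounded drift. The linear interior estimate gives $|\nabla U(t,x_0)|\lesssim g$. Lipschitz data are handled by approximation.

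(3) It suffices to work with the densities. The difference $w$ of two solutions $\cN,\cN'$ of \eqref{PME} satisfies
$$\p_tw=\Delta(bw),\qquad b\triangleq\int_0^1P'(\cN'+\theta w)\,d\theta\simeq1.$$
By Kato's inequality, $\p_t|w|\le\Delta(b|w|)$. Fix $(t,x)$ and integrate against $\phi=\psi_{x,\sqrt t}^2$, which satisfies $|\Delta\phi|\lesssim\phi/t$. Gronwall's lemma gives
$$\sup_{s\le t}\ t^{-d/2}\int_{B(x,\sqrt t)}|w(s)|\lesssim\|w(0)\|_\infty.$$
On $[t/2,t]$ we have $\p_tw=\dive(b\nabla w+w\nabla b)$, with $|\nabla b|\lesssim t^{-1/2}$ by \eqref{grad}. The local boundedness estimate for such equations \cite[Chap.~III, \S8]{LSU} bounds $|w(t,x)|$ by a constant times the average of $|w|$ over $[t/2,t]\times B(x,\sqrt t)$. This proves \eqref{Lip}.
\end{proof}

\end{document}
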